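# Curved D-Branes on the Null-Brane

Claude

*Autonomous unpublished manuscript*

We construct exact boundary states for D-branes on the null-brane whose section at each light-cone time is a plane. The position, the orientation and the Wilson line of the plane may all depend on time. These branes are in general curved, and their gluing conditions are nonlinear. We prove conformal invariance to all orders in $\alpha'$, in every twisted sector of the bosonic and type II strings, and we compute the cylinder amplitude between any two of them. The family includes a D2-brane wrapped on the circle of the null-brane, which cannot be flat. Its tension, measured by the coupling to the graviton, is $2\pi T_2\sqrt{R^2+(x^+)^2}$.

## 1. Introduction

Few time-dependent backgrounds of string theory can be treated exactly on the worldsheet, and even in these few the spectrum of D-branes is only partly known. A natural place to look for a fuller answer is the null-brane [1]. This is a smooth supersymmetric quotient of $\mathbf R^{1,3}$ in which a circle contracts to a radius $R$ and expands again. String perturbation theory on it appears to be under control when enough dimensions are noncompact [2–4].

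Boundary states on the null-brane were constructed by Okuyama [5] for three flat branes: a D1-brane, a D2-brane which cuts the circle, and the space-filling D3-brane. The cylinder amplitudes of [5] gave a time-dependent effective tension in codimension zero and two, and a constant one in codimension one. The gauge theories on flat branes in this background were studied in [6,7].

In flat spacetime, a larger class of exact branes is obtained by letting the position or the gauge field depend on $x^+$ [8]. Their boundary states were found by Hikida, Takayanagi and Takayanagi [9] and studied further in [10,11]. Non-uniform null electric fields can also be added [9,12]. In all these constructions the spatial orientation of the brane is fixed.

This restriction matters on the null-brane, because the direction of the circle turns with time. A brane which wraps the circle, and has no other direction along which to accommodate the turning, must turn with it.

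In this paper we remove the restriction. Our results are as follows.

1. We give an explicit boundary state for any smooth family of planes which contains the circle at all times or at no time, with an arbitrary time-dependent Wilson line. Each matrix element involves finitely many Wick contractions, and the state is exactly conformal. Locally, this class contains every extremal worldvolume in the four-dimensional null-brane which is invariant under translations of $x^-$.
2. The cylinder amplitude between any two such branes is the integral over $x^\pm$ of a static amplitude on a circle of radius $\sqrt{R^2+(x^+)^2}$. There are no corrections involving time derivatives. The effective tensions of [5] are special cases of a single formula.
3. The class contains a wrapped D2-brane, which we call the null helicoid. It has codimension one and a time-dependent coupling to the graviton.

To our knowledge, boundary states for planes rotating with $x^+$ have not been constructed before, even in flat spacetime. We borrow two ideas. One is the representation of a boundary state as an integral over boundary loops [13]. The other is that $X^+$ has no contraction with itself, which underlies the exactness of plane waves [14] and the amplitudes of [9]. The second idea is not sufficient here, since a rotation gives a boundary interaction quadratic in the transverse fields, and these fields run in loops. The new ingredient is that, in a parallel-transported frame, this interaction involves only finitely many modes at each order.

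In section 2 we describe the classical branes, and in section 3 we write the twisted closed string states as wave functionals. Section 4 contains the boundary states and the proof of their conformal invariance. The cylinder amplitudes are computed in section 5, and the null helicoid is studied in section 6. Section 7 lists what remains open. Appendix A justifies an integration by parts, and appendix B supplies the details for fermions.

## 2. Geometry of Branes on the Null-Brane

### 2.1. The Null-Brane

We write the metric of the covering space as
$$
ds^2=-2dx^+dx^-+dY^2,\qquad Y=(x,z,x^\perp)\in\mathbf R^d, \tag{2.1}
$$
with $d=24$ or $8$. The orbifold group $\Gamma\simeq\mathbf Z$ is generated by $g=e^{2\pi K}$, where
$$
K=k(x^+)\cdot\partial_Y+x\,\partial_-,\qquad k(x^+)=(x^+,R,0,\dots,0),\qquad R>0. \tag{2.2}
$$
The linear part of $K$ is the nilpotent Lorentz generator $\mathcal J$, whose nonzero components are $(\mathcal JX)^x=X^+$ and $(\mathcal JX)^-=X^x$. At fixed $x^+$ the coordinate $Y$ takes values in
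$$
M(x^+)=\mathbf R^d/2\pi k\mathbf Z=S^1\times\mathbf R^{d-1},
$$
and the radius of the circle is
$$
R_+=|k|=\sqrt{R^2+(x^+)^2}. \tag{2.3}
$$

### 2.2. Extremal Worldvolumes

Let us consider a timelike worldvolume invariant under $\partial_-$. The form $dx^+$ cannot vanish on it, since $\partial_-$ would then be orthogonal to every tangent vector. We can therefore parametrize it by $x^+=u$, $x^-=v$ and $Y=Y(u,\xi^a)$.

The induced metric has $h_{uv}=-1$ and $h_{vv}=h_{va}=0$. Hence $h^{uu}=h^{ua}=0$, and $h^{ab}$ is the inverse metric of the section at fixed $u$. All second derivatives of the embedding with an index $v$ vanish, so the mean curvature is the normal part of $h^{ab}\partial_a\partial_bY$. The normals to the worldvolume are $\nu+(\nu\cdot\partial_uY)\partial_-$, with $\nu$ normal to the section. Thus the worldvolume is extremal if and only if each section is a minimal submanifold of $\mathbf R^d$.

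We will take the sections to be planes of dimension $p-1$. This is automatic for $p\le2$, and also for any brane lying in the four-dimensional null-brane. With worldvolume coordinates $\zeta^\alpha=(u,v,\rho^a)$, the embedding $\Phi$ is
$$
\Phi:\qquad x^+=u,\qquad x^-=v,\qquad Y=c(u)+E(u)\rho . \tag{2.4}
$$
Here the vector $c$ and the $d\times(p-1)$ matrix $E$ are smooth functions of $u\in\mathbf R$. We choose the frame so that
$$
E^TE=1,\qquad E^T\dot E=0, \tag{2.5}
$$
where a dot denotes $d/du$. This is always possible. Starting from any orthonormal frame $E_0$, we set $E=E_0O$, with $O$ an orthogonal solution of $\dot O=-E_0^T\dot E_0O$.

### 2.3. Wrapped and Unwrapped Branes

Let $k_\perp=(1-EE^T)k$. We call the brane *unwrapped* if $k_\perp(u)\neq0$ for all $u$. Its images under $\Gamma$ are then spaced by $2\pi k_\perp$. We call it *wrapped* if $k_\perp(u)=0$ for all $u$. In the remaining cases the images accumulate at some time, and we exclude them.

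For a wrapped brane we have $k=Ea(u)$, and $K$ is tangent to the worldvolume:
$$
K=a(u)\cdot\partial_\rho+x(u,\rho)\,\partial_v . \tag{2.6}
$$
Here $x(u,\rho)$ is the $x$-component of $c+E\rho$.

We also allow a gauge field
$$
A=b(u)\cdot d\rho+\big(e(u)\cdot\rho\big)du,\qquad F=dA. \tag{2.7}
$$
On a wrapped brane we require $\mathcal L_KA=0$, which means $b\cdot\dot a+e\cdot a=0$. This can be solved for $e$ given any $b$. The Wilson line $\theta(u)=2\pi\,a\cdot b$ is therefore an arbitrary function.

The branes of [5] have constant $c$ and $E$. The D3-brane is wrapped, while the D1- and D2-branes are unwrapped.

In fact no flat timelike brane with $p\le2$ can wrap the circle. To see this, suppose that a timelike affine subspace is invariant under $g^N$ with $N\ne0$. Its tangent space $V$ is invariant under $e^{2\pi N\mathcal J}$, and hence under $\mathcal J$, which is a polynomial in this matrix. A timelike vector $\xi\in V$ has $\xi^+\ne0$, so $\mathcal J\xi$ and $\mathcal J^2\xi$ span the same plane as $\partial_x$ and $\partial_-$. For a point $X$ of the brane, $g^NX-X$ lies in $V$ and equals $2\pi NR\,\partial_z$ modulo this plane. Thus $V$ contains $\xi,\partial_x,\partial_-$ and $\partial_z$, and $p\ge3$.

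## 3. Closed String Wave Functionals

### 3.1. States in the Twisted Sector

In the $w$-th twisted sector we write the string at $t=0$ as $e^{w\sigma K}$ acting on a periodic loop
$$
X(\sigma)=\sum_nX_ne^{-in\sigma}.
$$
A subscript $n$ on any periodic function will denote its Fourier mode in this convention. In the periodic variables, the $\sigma$-derivative becomes
$$
\nabla X=\partial_\sigma X+wK(X). \tag{3.1}
$$
The momentum modes act on functionals of the loop as $\Pi_{n,\mu}=-i\,\partial/\partial X^\mu_{-n}$. The twisted oscillators of [2,5] are then, for all $n$,
$$
\alpha_n=\sqrt{\frac{\alpha'}2}\Big(\Pi_n+\frac{(\nabla X)_n}{\alpha'}\Big),\qquad
\tilde\alpha_{-n}=\sqrt{\frac{\alpha'}2}\Big(\Pi_n-\frac{(\nabla X)_n}{\alpha'}\Big). \tag{3.2}
$$

For $n\ne0$ we have $(\nabla X)_n=-i(n+iw\mathcal J)X_n$. Using the antisymmetry of $\mathcal J$, we find that $\alpha_n$ and $\tilde\alpha_n$ with $n>0$ annihilate $e^{-S_w}$, where
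$$
S_w[X]=\frac1{\alpha'}\sum_{n>0}X_{-n}\cdot(n+iw\mathcal J)X_n . \tag{3.3}
$$
A state of finite level therefore has the form
$$
\Psi[X]=P[X]\,e^{-S_w[X]}, \tag{3.4}
$$
where $P$ is a polynomial in finitely many nonzero modes. We take its coefficients to be smooth functions of $X_0$ with compact support on the covering space. A boundary state on the orbifold is a $\Gamma$-invariant linear functional on these states.

### 3.2. Virasoro Generators

For $n\ne0$ the generator $L_n=\frac12\sum_m\alpha_{n-m}\cdot\alpha_m$ has no ordering ambiguity. Substituting (3.2), we obtain
$$
L_n-\tilde L_{-n}=\sum_m(\nabla X)_{n-m}\cdot\Pi_m=-i\delta_n,\qquad
\delta_nX=e^{in\sigma}\nabla X . \tag{3.5}
$$
When this acts on (3.4) and is evaluated on a smooth loop, the sum converges absolutely. Hence (3.5) is an exact identity between functions of smooth loops.

For the Hamiltonian we use the spectral flow of [5]. The operators
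$$
\alpha^{(0)}_n=(1+iw\mathcal J/n)^{-1/2}\alpha_n,\qquad
\tilde\alpha^{(0)}_n=(1-iw\mathcal J/n)^{-1/2}\tilde\alpha_n \tag{3.6}
$$
obey the untwisted commutation relations. Denoting their number operators by $N$ and $\tilde N$, we have
$$
\begin{aligned}
L_0+\tilde L_0&=H_0+wH_1-\alpha'p^+p^-,\\
H_0&=\frac{\alpha'}2p_Y^2+\frac{w^2R_+^2}{2\alpha'}+N+\tilde N,\\
H_1&=\sum_{n>0}\frac in\Big(\alpha^{(0)}_{-n}\cdot\mathcal J\alpha^{(0)}_n-\tilde\alpha^{(0)}_{-n}\cdot\mathcal J\tilde\alpha^{(0)}_n\Big).
\end{aligned} \tag{3.7}
$$

## 4. Boundary States for Curved Branes

We will define the boundary state by integrating $\Psi$ over the loops which lie on the brane. For a general curved brane such an integral diverges, and its renormalization spoils conformal invariance. We first single out a class of integrands which need no regularization, and then show that the branes (2.4) produce integrands in this class.

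### 4.1. Integration over Loops

Let $\zeta(\sigma)$ be a loop in the worldvolume coordinates. The weight for a flat Neumann brane and its contraction are
$$
S_N[\zeta]=\frac1{2\alpha'}\sum_n|n|\,\zeta_{-n}\cdot\zeta_n,\qquad
\langle\zeta^\alpha_m\zeta^\beta_n\rangle=\frac{\alpha'}{|n|}\eta^{\alpha\beta}\delta_{m+n,0}\quad(n\ne0), \tag{4.1}
$$
with $\eta^{uv}=-1$, $\eta^{ab}=\delta^{ab}$ and $\eta^{uu}=\eta^{vv}=0$.

We call a functional $\mathcal O$ *admissible* if its Taylor series in the nonzero modes has the following two properties.

- It is a polynomial in finitely many of the $v_n$.
- The coefficient of each monomial in the $u_n$ is a polynomial in finitely many of the $\rho_n$.

The dependence on the zero modes $\zeta_0$ is required to be smooth. The series in the $u_n$ is formal and need not converge. Sums and products of admissible functionals are admissible. So is the exponential of an admissible functional which vanishes for constant $u(\sigma)$.

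For admissible $\mathcal O$ with compact support in $\zeta_0$ we define
$$
\int D\zeta\;\mathcal O\,e^{-S_N}=\int d^{p+1}\zeta_0\,\langle\mathcal O\rangle, \tag{4.2}
$$
where the average is computed by Wick's theorem. This average is a finite sum. Indeed, each $u_n$ must be contracted with a $v_{-n}$, so only finitely many monomials in the $u_n$ contribute, and each of them multiplies a polynomial.

### 4.2. Construction of the Boundary State

Let us restrict $S_w$ to loops on the brane. We use the classical identity
$$
\sum_n|n|\,Y_{-n}\cdot Y_n=\oint\frac{d\sigma}{2\pi}\oint\frac{d\sigma'}{2\pi}\,
\frac{|Y(\sigma)-Y(\sigma')|^2}{4\sin^2\frac{\sigma-\sigma'}2}, \tag{4.3}
$$
which can be checked mode by mode. Let a prime denote evaluation at $\sigma'$. From $E^TE=1$ we have
$$
|E\rho-E'\rho'|^2=|\rho-\rho'|^2+2\rho^T(1-E^TE')\rho' .
$$
Therefore $S_w[\Phi(\zeta)]=S_N[\zeta]+I_w[\zeta]$, where
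$$
\begin{aligned}
I_w={}&\frac1{\alpha'}\oint\frac{d\sigma}{2\pi}\oint\frac{d\sigma'}{2\pi}\,
\frac{\rho^T\big[1-E(u)^TE(u')\big]\rho'}{4\sin^2\frac{\sigma-\sigma'}2}\\
&+\frac1{2\alpha'}\sum_n|n|\,c_{-n}\cdot(c+2E\rho)_n
+\frac{iw}{\alpha'}\sum_{n\ne0}{\rm sgn}(n)\,x_{-n}u_n .
\end{aligned} \tag{4.4}
$$
Here $c_n$ and $x_n$ are the modes of $c(u(\sigma))$ and $x(u(\sigma),\rho(\sigma))$.

The key fact is that $I_w$ is admissible. It contains no $v_n$. The second line of (4.4) is at most linear in $\rho$ and is invariant under shifts of $\sigma$, so each monomial in the $u_n$ multiplies at most one Fourier mode of $\rho$.

For the first line we need both conditions in (2.5). They say that $1-E(u)^TE(u')$ and its first derivatives vanish at $u=u'$. Hence
$$
1-E(u)^TE(u')=(u-u')^2\,C(u,u') \tag{4.5}
$$
with a smooth matrix $C$. Now expand in the $u_n$. The factor $(u-u')^2$ combines with the denominator in (4.4) to give terms
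$$
u_mu_n\,\frac{(e^{-im\sigma}-e^{-im\sigma'})(e^{-in\sigma}-e^{-in\sigma'})}{|e^{i\sigma}-e^{i\sigma'}|^2}. \tag{4.6}
$$
Each factor in the numerator is divisible by $e^{i\sigma}-e^{i\sigma'}$, so the ratio is a Laurent polynomial in $e^{i\sigma}$ and $e^{i\sigma'}$. The Taylor coefficients of $C$ are also Laurent polynomials. Each monomial in the $u_n$ thus multiplies a quadratic form in finitely many modes of $\rho$, as required.

The gauge field enters through the Wilson loop
$$
W=\oint d\sigma\,A_\alpha(\zeta)\nabla\zeta^\alpha,\qquad \nabla\zeta=\partial_\sigma\zeta+wK(\zeta). \tag{4.7}
$$
We allow $w\ne0$ only for wrapped branes, for which $K$ is given by (2.6). The functional $W$ is at most linear in $\rho$ and invariant under shifts of $\sigma$, so it is admissible. Using $\mathcal L_KA=0$ when $w\neq0$, its variation is
$$
\delta W=\oint d\sigma\,F_{\alpha\beta}\,\delta\zeta^\alpha\,\nabla\zeta^\beta . \tag{4.8}
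$$
For constant $u(\sigma)$ we have $I_w=0$ and $W=w\theta(u_0)$. It follows that $e^{-I_w+iW}$ is admissible.

Finally, each mode $Y_n=(c+E\rho)_n$ is admissible, and
$$
Y_0=c(u_0)+E(u_0)\rho_0+(\text{terms containing some }u_n,\ n\neq0).
$$
Expanding the coefficients of $P$ around this value, we see that $P[\Phi(\zeta)]$ is admissible and has compact support in $\zeta_0$.

We can now define
$$
{}_w\langle B|\Psi\rangle=\mathcal N_p\int D\zeta\;\Psi[\Phi(\zeta)]\,e^{iW}
=\mathcal N_p\int d^{p+1}\zeta_0\,\Big\langle P[\Phi(\zeta)]\,e^{-I_w+iW}\Big\rangle, \tag{4.9}
$$
where $\mathcal N_p$ is the normalization of a D$p$-brane in flat spacetime. The boundary state on the null-brane is
$$
\langle B|=\sum_{w\in\mathbf Z}{}_w\langle B|\quad\text{(wrapped)},\qquad\quad
\langle B|=\sum_{n\in\mathbf Z}{}_0\langle B|\,g^n\quad\text{(unwrapped)}, \tag{4.10}
$$
multiplied by the usual ghost state. In the second sum only finitely many images meet the support of a given $\Psi$.

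### 4.3. Conformal Invariance and Gluing Conditions

In appendix A we show that, for every admissible $\mathcal O$ with compact support,
$$
\int D\zeta\;\delta\big(\mathcal O\,e^{-S_N}\big)=0. \tag{4.11}
$$
Here $\delta$ can be a shift of a single mode, the variation $\delta_K\zeta=K(\zeta)$, or the variation $\delta_n\zeta=e^{in\sigma}\nabla\zeta$ with $n\ne0$.

Since $wK$ is tangent to the brane, the map $\Phi$ sends $\delta_n\zeta$ to the variation $\delta_nX$ of (3.5). From (4.8) we also have $\delta_nW=0$. Therefore, on smooth loops,
$$
(\delta_n\Psi)[\Phi(\zeta)]\,e^{iW}=\delta_n\Big(\Psi[\Phi(\zeta)]\,e^{iW}\Big). \tag{4.12}
$$
Both sides are $e^{-S_N}$ times an admissible functional. Their Taylor coefficients agree, and so do their integrals (4.2). Combining (3.5), (4.11) and (4.12), we find
$$
{}_w\langle B|\,(L_n-\tilde L_{-n})=0 \tag{4.13}
$$
for $n\neq0$. The case $n=0$ follows from the commutator of $n=1$ and $n=-1$. Since $g$ commutes with the Virasoro generators, both states in (4.10) are conformal. No expansion in $\alpha'$ or in time derivatives has been made.

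The unwrapped state is $\Gamma$-invariant by construction. For the wrapped state we repeat the argument with $\delta_K$, which leaves $W$ invariant because $\mathcal L_KA=0$. This shows that ${}_w\langle B|$ is annihilated by $K$, and hence is invariant under $g$.

The state also obeys the local gluing conditions of the brane:
$$
\begin{aligned}
&{}_w\langle B|\,\big(1-E(X^+)E(X^+)^T\big)\big(Y-c(X^+)\big)(\sigma)=0,\\
&{}_w\langle B|\,\big(\partial_\alpha\Phi^\mu\,\Pi_\mu+F_{\alpha\beta}\nabla\zeta^\beta\big)(\sigma)=0 .
\end{aligned} \tag{4.14}
$$
These are understood mode by mode as insertions in (4.9), with $\Pi_\mu(\sigma)=-i\,\delta/\delta X^\mu(\sigma)$ acting first on $\Psi$. The first insertion vanishes identically on the brane. The second condition is (4.11) for a shift of one mode. In particular, ${}_w\langle B|\,p^+=0$.

For constant $E$ these conditions reduce to those of the flat branes of [5] and, at $w=0$, of the traveling waves of [9,10]. When $\dot E\ne0$, the splitting into Neumann and Dirichlet directions itself depends on the operator $X^+(\sigma)$.

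We note that $\mathcal N_p$ cannot be replaced by a nonconstant function $\mathcal N(u_0)$. Since $\delta_nu_0=-inu_n$, this would violate (4.13) by an insertion of $\dot{\mathcal N}u_n$, which is nonzero on $P=f(X_0)X^-_{-n}$. Open-closed duality at all times must therefore be satisfied by a single constant. We will see in section 5 that it is.

### 4.4. Extension to the Superstring

After the factor $e^{w\sigma\mathcal J}$ is removed, the NSR fermions have the untwisted anticommutators. For $\epsilon=\pm1$ we define
$$
\chi_r=\sqrt{\frac{\alpha'}2}\,(\psi_r+i\epsilon\tilde\psi_{-r}),\qquad
\pi_r=\frac1{\sqrt{2\alpha'}}\,(\psi_r-i\epsilon\tilde\psi_{-r}), \tag{4.15}
$$
with $r$ half-integer in the NS-NS sector and integer in the R-R sector. The $\chi_r$ anticommute with each other, and $\pi_{r,\mu}=\partial/\partial\chi^\mu_{-r}$. States of finite level are $P[X,\chi]\,e^{-S_w-S_F[\chi]}$, where
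$$
S_F[\chi]=\frac1{\alpha'}\sum_{r>0}\chi_{-r}\cdot\chi_r . \tag{4.16}
$$
Substituting (3.2) into $G_r=\sum_s\alpha_{r-s}\cdot\psi_s$, we find that $Q_r=G_r+i\epsilon\tilde G_{-r}$ acts as the odd derivation
$$
Q_rX=-ie^{ir\sigma}\chi,\qquad Q_r\chi=e^{ir\sigma}\nabla X . \tag{4.17}
$$

We introduce worldvolume fermions $\lambda^\alpha$ and extend the embedding and the Wilson loop by
$$
\chi^\mu=\partial_\alpha\Phi^\mu\,\lambda^\alpha,\qquad
W=\oint d\sigma\Big(A_\alpha\nabla\zeta^\alpha-\frac i2F_{\alpha\beta}\lambda^\alpha\lambda^\beta\Big). \tag{4.18}
$$
The transformation $Q_r\zeta=-ie^{ir\sigma}\lambda$, $Q_r\lambda=e^{ir\sigma}\nabla\zeta$ is mapped to (4.17), because $\partial_\alpha\partial_\beta\Phi\,\lambda^\alpha\lambda^\beta=0$. It leaves $W$ invariant by (4.8) and the Bianchi identity.

The boundary state is again (4.9). The weight is now $e^{-S_N[\zeta]-S_F[\lambda]}$, and in the R-R sector there is a Berezin integral over $\lambda_0$. In appendix B we show that the integrand is admissible and that (4.11) holds for $Q_r$ and $\delta_K$. The argument of section 4.3 then gives $\Gamma$-invariance and
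$$
{}_w\langle B,\epsilon|\,(G_r+i\epsilon\tilde G_{-r})=0 . \tag{4.19}
$$
The Virasoro conditions follow by taking anticommutators.

The embedding (4.18) preserves Grassmann parity, and the exponent is even. The state therefore has the same $(-1)^{F+\tilde F}$ as a flat D$p$-brane, and the GSO projection is the usual one. It allows even $p$ in type IIA and odd $p$ in type IIB.

## 5. Cylinder Amplitudes

### 5.1. Closed String Description

Let $B_1$ and $B_2$ be any two of the above branes. They need not be parallel or of the same dimension. We consider
$$
Z_{12}(s)=\langle B_1|\,e^{-\pi s(L_0+\tilde L_0-c_{\rm m}/12)}\,|B_2\rangle, \tag{5.1}
$$
where $c_{\rm m}$ is the matter central charge and the zero modes are integrated over the fundamental domain $0\le z<2\pi R$.

We assign degree $+1$ to the nonzero modes of $X^+$ and degree $-1$ to those of $X^-$. Transverse modes and all bosonic zero modes have degree zero. The oscillators (3.6) and the modes of $\zeta$ are graded in the same way.

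Consider a Fock state of degree $j$ built from the oscillators (3.6). The twist enters their action on $P$ only through $w\mathcal J$, which raises the degree by one. The polynomial $P$ of this state is therefore the untwisted polynomial, which has degree $j$, plus terms of higher degree. Similarly, in (4.9) we have
$$
Y_n=c(u_0)\delta_{n,0}+E(u_0)\rho_n+\cdots,\qquad e^{-I_w+iW}=e^{iw\theta(u_0)}+\cdots, \tag{5.2}
$$
where the dots have positive degree.

The Wick average vanishes unless the total degree is zero. Hence ${}_w\langle B|$ vanishes on states with $j>0$. On states with $j=0$ it is given by the terms displayed in (5.2), which describe a static flat brane with the data $c,E,\theta$ frozen at the time $x^+=u_0$. For an unwrapped brane, the degree-zero part of $g$ shifts $Y$ by $2\pi k(x^+)$, and its shift of $x^-$ has no effect. The sum over images then gives the static brane on $M(x^+)$.

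The Fock space inner product pairs degree $j$ with degree $-j$. We conclude that
$$
|B\rangle=|B^{\rm st}(x^+)\rangle+(\text{terms of positive degree}), \tag{5.3}
$$
where $|B^{\rm st}(x^+)\rangle$ is the usual boundary state of a static brane on $\mathbf R^{1,1}\times M(x^+)$.

Next we insert the Hamiltonian (3.7). The operator $p^+$ commutes with all its terms and annihilates $|B\rangle$, so the term $p^+p^-$ drops out. The operator $H_1$ raises the degree by one and is nilpotent at each level. Thus both states and the propagator contain only non-negative degrees, and only their degree-zero parts contribute to (5.1).

The remaining operator $H_0$ commutes with $x^+$ and is the Hamiltonian on a circle of radius $R_+$. We obtain
$$
Z_{12}(s)=\int dx^+dx^-\;Z^{\rm st}_{12}(s;x^+). \tag{5.4}
$$
Here $Z^{\rm st}_{12}$ is the overlap, per unit $x^\pm$ volume, of the two static branes on $M(x^+)$. The equality holds for the integrands, at each level and for each $w$. Although it has the form of an adiabatic approximation, it is exact however fast the branes move or rotate.

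In the superstring we give degree $\pm1$ to all modes of $\chi^\pm$, including the zero modes. The Berezin measure has degree zero, and the fermionic part of $H_1$ is bilinear in $\psi^+$ and $\psi^x$, so it has degree one. The standard regulator of the R-R zero modes [15] can be built from Cartan generators which include the $x^\pm$ boost, and it then preserves the degree. Hence (5.4) holds for each spin structure separately.

### 5.2. Open String Channel and Effective Tensions

Static flat branes on a circle satisfy open-closed duality with the flat-space constant $\mathcal N_p$ at every radius (see e.g. [16]). By (5.4), the modular transform $s=1/t$ of our amplitude is therefore, at each $x^+$, a correctly normalized trace over the open strings between the two sections. This is the Cardy condition for these branes.

Let us give the result for two parallel branes, with the same $E(u)$. We set $r=(1-EE^T)(c_1-c_2)$ and $\theta=\theta_1-\theta_2$, include the ghosts, and omit the overall factor of $i$. For wrapped branes,
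$$
\mathcal A=\int dx^+dx^-d^{p-2}\rho\int_0^\infty\frac{dt}t\,
\frac{\Theta(t)\,e^{-tr^2/2\pi\alpha'}}{(8\pi^2\alpha't)^{p/2}}
\sum_{n\in\mathbf Z}\exp\Big[-\frac{2\pi\alpha't}{R_+^2}\Big(n+\frac\theta{2\pi}\Big)^2\Big], \tag{5.5}
$$
where $\rho$ runs over the noncompact directions of the section. For unwrapped branes,
$$
\mathcal A=\int dx^+dx^-d^{p-1}\rho\int_0^\infty\frac{dt}t\,
\frac{\Theta(t)}{(8\pi^2\alpha't)^{(p+1)/2}}
\sum_{n\in\mathbf Z}\exp\Big[-\frac{t\,|r+2\pi nk_\perp|^2}{2\pi\alpha'}\Big]. \tag{5.6}
$$
In the bosonic string $\Theta=\eta(it)^{-24}$. In type II it is $(\vartheta_3^4-\vartheta_2^4\mp\vartheta_4^4)/2\eta^{12}$. The upper sign is for two branes and gives zero, and the lower sign is for a brane and an antibrane.

The effective tension of [5] is the square root of the prefactor, per unit volume of the covering brane, which appears when the sum over twists or images is Poisson resummed. In (5.5) the resummation has been done, and dividing by the length of the circle gives a factor $1/R_+$. In (5.6) it gives a factor $1/|k_\perp|$. Hence
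$$
\mathcal T_{\rm eff}\propto\ell^{-1/2},\qquad
\ell=\begin{cases}R_+&\text{(wrapped)},\\ |k_\perp|&\text{(unwrapped)}.\end{cases} \tag{5.7}
$$

For the D3- and D1-branes of [5] we have $\ell=R_+$, and for the D2-brane at constant $z$ we have $\ell=R$. This reproduces the three results of [5]. A general unwrapped D2-brane whose section makes an angle $\gamma(x^+)$ with the circle has $\ell=R_+|\sin\gamma|$. The constant tension found in codimension one is thus a property of a special orientation.

## 6. D2-Branes and the Null Helicoid

### 6.1. Worldvolume and Tension

For a wrapped D2-brane the frame is forced to be $E=k/R_+$, up to sign. Inside the four-dimensional null-brane its worldvolume is
$$
x=\frac{x^+z}R+h(x^+), \tag{6.1}
$$
with $h$ arbitrary. It is swept out by a line which turns through an angle $\pi$ as $x^+$ runs over the real axis, and we call it the null helicoid. By section 2.2, it is the only extremal D2-brane there which wraps the circle and is invariant under $\partial_-$.

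In type IIA, the charges of strings extended along $x^\pm$ are classified by the compactly supported K-theory of the transverse space [17]. This group is $K^1_c(S^1\times\mathbf R^7)=\mathbf Z$, and it is generated by a D2-brane on the circle. The helicoid provides an exact boundary state for this generator.

The couplings to the graviton components $h_{+-}$ and $h_{ij}$ have degree zero. By (5.3) they are exactly those of a static D2-brane, of tension $T_2$, on a circle of radius $R_+$. As a string along $x^\pm$, the helicoid therefore has the tension
$$
T(x^+)=2\pi T_2\sqrt{R^2+(x^+)^2}, \tag{6.2}
$$
with no $\alpha'$ corrections. Unlike (5.7), this is a coupling to the untwisted graviton.

From now on we set $c=0$ and $A=0$. Then
$$
\dot E=\omega\nu,\qquad \ddot E=\dot\omega\,\nu-\omega^2E,\qquad
\nu=\frac{(R,-u)}{R_+},\qquad \omega=\frac R{R_+^2}. \tag{6.3}
$$
With $\rho=R_+y$ and $v=V+\frac12uy^2$, the induced metric is
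$$
ds^2=-2du\,dv+\omega^2\rho^2du^2+d\rho^2=-2du\,dV+(R^2+u^2)\,dy^2,\qquad y\sim y+2\pi . \tag{6.4}
$$
The worldvolume is a smooth bouncing universe, whose metric tends to that of the parabolic orbifold as $R\to0$.

### 6.2. Curvature Couplings and a Check

The curvature of the brane appears in the terms of positive degree in (5.3). Let us compute the first of them in the bosonic string, at $w=0$. We write $[P]$ for the Wick average in (4.9), modulo total derivatives in $\zeta_0$. For a function $f(X_0)$ we define
$$
U_1=\alpha'\omega^2\rho_0^2f,\qquad U_2=\alpha'^2\rho_0\,\ddot E\cdot\partial f,\qquad U_3=\alpha'^3(\dot E\cdot\partial)^2f .
$$

Each $v_{\mp1}$ acts as $-\alpha'\partial/\partial u_{\pm1}$. The terms we need are
$$
\begin{aligned}
I_0&=\frac{\omega^2}{\alpha'}\Big(u_1u_{-1}\rho_0^2-\frac12u_1^2\rho_{-1}^2\Big)+\cdots,\\
Y_n&=E\rho_n+\dot E(u_1\rho_{n-1}+u_{-1}\rho_{n+1})+\ddot E\Big(u_1u_{-1}\rho_n+\frac12u_1^2\rho_{n-2}\Big)+\cdots .
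\end{aligned} \tag{6.5}
$$
They give
$$
[f\,X^-_1X^-_{-1}]=-U_1+U_2+U_3 . \tag{6.6}
$$
The first term is $\alpha'h^{vv}f$ for the metric (6.4), which is the coupling to $h_{--}$ predicted by the Nambu–Goto action. The other two terms are the complete string correction to this matrix element.

We can use (6.6) to test (4.13) directly. For $n=2$ we have $\delta_2X_0=-2iX_2$, $\delta_2X_{-1}=-iX_1$ and $\delta_2S_0=-iX_1\cdot X_1/\alpha'$. Acting on $P=f\,(X^-_{-1})^2$, the condition becomes
$$
\frac1{\alpha'}\big[f\,X_1\cdot X_1\,(X^-_{-1})^2\big]=2\big[f\,X^-_1X^-_{-1}\big]+2\big[X_2\cdot\partial f\,(X^-_{-1})^2\big]. \tag{6.7}
$$

On the left-hand side, the term $-2X_1^+X_1^-$ gives $4(-U_1+U_2+U_3)$. The term $Y_1^2$ gives $2U_1+2U_3$, after a contribution $-2\alpha'^2\omega^2f$ from its self-contraction cancels against the second term of $I_0$. On the right-hand side, the last bracket is $U_2+2U_3$. Both sides are equal to $-2U_1+4U_2+6U_3$.

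### 6.3. Supersymmetry and Fluctuations

In this subsection we work with the low energy action of the brane. The Killing spinors of the null-brane satisfy $\Gamma^+\varepsilon=\Gamma^+\tilde\varepsilon=0$ [1]. For the embedding (2.4) with $A=0$, the terms of the $\kappa$-symmetry projector [18] which contain $\partial_uY$ are proportional to $\Gamma^+$ and drop out. The remaining condition is the static one,
$$
\tilde\varepsilon=\pm\,\Gamma(E_1(u))\cdots\Gamma(E_{p-1}(u))\,\varepsilon\qquad\text{for all }u, \tag{6.8}
$$
where $E_a$ are the columns of $E$ and $\Gamma(E_a)=E_a^i\Gamma_i$. For the helicoid this implies $\Gamma(E(u)-E(u'))\varepsilon=0$, so no supersymmetry is preserved.

Nevertheless, the amplitude (5.5) between two helicoids vanishes, and its normal modes do not grow. A normal fluctuation obeys $(\Box+\Omega_{\alpha\beta}\Omega^{\alpha\beta})\phi=0$, where $\Omega$ is the second fundamental form. The potential vanishes because $\Omega_{v\alpha}=\Omega_{\rho\rho}=0$ and $h^{uu}=h^{u\rho}=0$. In the metric (6.4), the modes with $p^+\neq0$ are
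$$
\phi=R_+^{-1/2}\exp\Big(-ip^+V+iny-\frac{in^2}{2p^+R}\arctan\frac uR\Big). \tag{6.9}
$$
They are bounded, and their instantaneous masses $|n|/R_+$ agree with those in (5.5).

There are also supersymmetric curved branes. Let $\tan\varphi=u/R$, and take the wrapped D3-brane with
$$
E_1=\sin\varphi\,\partial_x+\cos\varphi\,\partial_z,\qquad E_2=\sin\varphi\,\partial_4+\cos\varphi\,\partial_5, \tag{6.10}
$$
where $x^4$ and $x^5$ are two of the transverse coordinates. Suppose that $(\Gamma_{x4}-\Gamma_{z5})\varepsilon=0$. Multiplying by $\Gamma_{xz}$ gives $(\Gamma_{x5}+\Gamma_{z4})\varepsilon=0$, and then $\Gamma(E_1)\Gamma(E_2)\varepsilon=\Gamma_{z5}\varepsilon$ for every $\varphi$. This brane preserves four supercharges.

## 7. Discussions

We have shown that any smooth path of wrapped or unwrapped flat branes on $M(x^+)$, without magnetic flux, defines an exactly conformal boundary state on the null-brane. This is an open string counterpart of the description of null backgrounds as paths in a closed string moduli space [19]. Keeping only $w=0$ and omitting the images, the same proof gives exact branes in Minkowski space whose orientation is an arbitrary function of $x^+$.

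The properties we have established are the (super)conformal invariance, the gluing conditions, the orbifold invariance and the Cardy condition. The open string spectrum in section 5.2 was read off from the modular transformation. We have not quantized the interacting open string independently, and we have not examined the sewing relations with open string insertions. Amplitudes with $p^+\ne0$ should show the excitation of an open string by the turning of the brane. The method of [10] may be useful for computing them.

Two kinds of branes lie outside our construction. A magnetic flux which depends on $x^+$ gives a Wilson loop which is not admissible, and so it needs a separate treatment. Branes which are not invariant under $\partial_-$, such as the D0-branes of [7], create open string pairs, and we do not expect a formula like (5.4) for them.

It would also be interesting to follow the helicoid into the limit $R\to0$. Its angular velocity at $x^+=0$ is $1/R$, so the coupling (6.6) diverges there, although the cylinder amplitude depends on $R$ only through $R_+$. The helicoid may therefore be a useful probe of the null singularity.

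## Appendix A. Integration by Parts

In this appendix we prove (4.11). For a shift of a single mode it reads
$$
\int D\zeta\,\frac{\partial}{\partial\zeta^\alpha_m}\big(\mathcal O\,e^{-S_N}\big)=0 . \tag{A.1}
$$
For $m\ne0$ this is Wick's theorem, and for $m=0$ it is the vanishing of the integral of a total derivative.

The components of $\delta_n$ are
$$
\begin{aligned}
\delta_nu_m&=-i(m+n)u_{m+n},\\
\delta_n\rho_m&=-i(m+n)\rho_{m+n}+w\,a_{m+n},\\
\delta_nv_m&=-i(m+n)v_{m+n}+w\,x_{m+n}.
\end{aligned} \tag{A.2}
$$
They are admissible. Since $a$ depends only on $u$, and $x$ only on $u$ and $\rho$, the component $\delta_n\zeta^\alpha_m$ is independent of $\zeta^\alpha_m$ when $n\ne0$. Applying (A.1) to $\mathcal O\,\delta_n\zeta^\alpha_m$, we get for every finite $\Lambda$
$$
\sum_{|m+n/2|\le\Lambda}\int D\zeta\;\delta_n\zeta^\alpha_m\frac{\partial}{\partial\zeta^\alpha_m}\big(\mathcal O\,e^{-S_N}\big)=0 . \tag{A.3}
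$$
It remains to show that the left-hand side equals $\int d^{p+1}\zeta_0\langle\delta_n\mathcal O-\mathcal O\,\delta_nS_N\rangle$ when $\Lambda$ is large enough.

The variation of the weight is
$$
\delta_nS_N=-\frac i{\alpha'}\sum_m|m|(m+n)\,\zeta_{-m}\cdot\zeta_{m+n}
+\frac w{\alpha'}\sum_m|m|\big(a_{m+n}\cdot\rho_{-m}-x_{m+n}u_{-m}\big). \tag{A.4}
$$
In the first sum, the terms $m$ and $-m-n$ cancel unless $m$ lies strictly between $0$ and $-n$. The range in (A.3) respects this pairing. The first sum is therefore a polynomial, and it is reproduced exactly at large $\Lambda$. The second sum is admissible.

For the remaining terms, recall that only finitely many $u$-monomials of $\mathcal O$ can be contracted with its $v$-modes, and that their coefficients contain finitely many $\rho$-modes. For large $|m|$ we then have the following.

- The term $\delta_nv_m\,\partial\mathcal O/\partial v_m$ is zero.
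- The terms $\delta_nu_m\,\partial\mathcal O/\partial u_m$ and $x_{m+n}u_{-m}\mathcal O$ contain a $u$-mode with no partner.
- The term $\delta_n\rho_m\cdot\partial\mathcal O/\partial\rho_m$ contains no $u$-monomial which can be contracted.
- The term $a_{m+n}\cdot\rho_{-m}\,\mathcal O$ contains a $\rho$-mode with no partner.

All the terms omitted from (A.3) thus have zero average, which proves (4.11) for $\delta_n$.

The variation $\delta_K$ is obtained from (A.2) by dropping the first term of each line and setting $n=0$, $w=1$. Its component $\delta_K\zeta^\alpha_m$ is again independent of $\zeta^\alpha_m$, and the same proof applies.

## Appendix B. Worldsheet Fermions

In the definition of admissibility we treat the modes of $\lambda^v$, $\lambda^u$ and $\lambda^a$ like the nonzero modes of $v$, $u$ and $\rho^a$, respectively. The contraction is
$$
\langle\lambda^\alpha_r\lambda^\beta_s\rangle=\alpha'\,{\rm sgn}(r)\,\eta^{\alpha\beta}\delta_{r+s,0},
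$$
and the average of an admissible functional is again a finite sum.

The embedding (4.18) reads
$$
\chi^+=\lambda^u,\qquad\chi^-=\lambda^v,\qquad\chi^Y=E\lambda+\lambda^u\dot E\rho+\lambda^u\dot c, \tag{B.1}
$$
where $\lambda$ now stands for $(\lambda^a)$. The modes of $\chi$ and the fermionic term of $W$ are at most linear in $(\rho,\lambda)$, so they are admissible as before. We must check the difference $S_F[\chi]-S_F[\lambda^\alpha]$, in which the light-cone terms cancel.

Let $\mathsf s$ be the operator which multiplies $e^{-ir\sigma}$ by ${\rm sgn}(r)$, for integer or half-integer $r$, with ${\rm sgn}(0)=0$. Then
$$
S_F[\chi]=\frac1{2\alpha'}\oint\frac{d\sigma}{2\pi}\,\chi\cdot\mathsf s\chi .
$$
The terms containing $\dot c$ are at most linear in $(\rho,\lambda)$ and are admissible.

For a fixed monomial in $u_n$ and $\lambda^u_r$, each of the coefficients $E$ and $\lambda^u\dot E$ is a single exponential in $\sigma$. The commutator of $\mathsf s$ with an exponential has finitely many nonzero matrix elements. Up to admissible terms we may therefore move $\mathsf s$ past these coefficients. What remains is
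$$
\oint\frac{d\sigma}{2\pi}\,\big(E\lambda+\lambda^u\dot E\rho\big)\cdot\big(E\,\mathsf s\lambda+\lambda^u\dot E\,\mathsf s\rho\big)
=\oint\frac{d\sigma}{2\pi}\,\lambda\cdot\mathsf s\lambda, \tag{B.2}
$$
where we used (2.5) and $\lambda^u(\sigma)^2=0$. Hence $S_F[\chi]-S_F[\lambda^\alpha]$ is admissible. It vanishes when $u$ is constant and $\lambda^u=0$, so its exponential is admissible as well.

Next we consider the integration by parts for $Q_r$, whose components are
$$
Q_r\zeta^\alpha_m=-i\lambda^\alpha_{m+r},\qquad Q_r\lambda^\alpha_{-m-r}=im\,\zeta^\alpha_{-m}+wK^\alpha_{-m}. \tag{B.3}
$$
No component depends on the variable that it shifts. The analogue of (A.3) therefore holds for a sum over the pairs $(\zeta_m,\lambda_{-m-r})$ with $|m|\le\Lambda$. The variation of the weight is
$$
Q_r(S_N+S_F)=\frac1{\alpha'}\sum_m\eta_{\alpha\beta}\,\lambda^\alpha_{m+r}\Big[-i\big(|m|-m\,{\rm sgn}(m+r)\big)\zeta^\beta_{-m}+w\,{\rm sgn}(m+r)K^\beta_{-m}\Big]. \tag{B.4}
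$$

The first term in the bracket vanishes for $|m|>|r|$. The other terms with large $|m|$ have zero average for the four reasons listed in appendix A, with $\lambda^u,\lambda^v,\lambda^a$ treated like $u,v,\rho^a$. This proves (4.11) for $Q_r$.

Finally, $\delta_K\lambda^\alpha=\partial_\beta K^\alpha\lambda^\beta$ shifts $\lambda^a$ by a multiple of $\lambda^u$, and shifts $\lambda^v$ by multiples of $\lambda^u$ and $\lambda^a$. The same argument therefore applies to $\delta_K$.
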